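\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\TC{\mathbb{T}_{\mathbb{C}}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fG{\mathfrak{G}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\ded{ded}
\DeclareMathOperator\I{I}

\title{The Model Theory of the Field of Complex Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

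\begin{abstract}
Van der Hoeven's fields of complex transseries extend the real transseries by elements such as $e^{ix}$. They depend on the choice of a half-plane in $\C$ for each infinite monomial. Let $\TC$ be the field obtained by always choosing the right half-plane. We axiomatize its theory and prove that it is model complete in a natural language, decidable, and NIP. The subsets of $\C^n$ definable in $\TC$ are exactly the semialgebraic ones. For other choices of half-planes the differential field can interpret second-order arithmetic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
The differential field $\T$ of real transseries has a decidable theory \cite{ADH}, but even its algebraic closure $\T[i]$ contains no nonzero solution of $y''+y=0$. To remove this defect, van der Hoeven \cite{vdH} constructed fields of \emph{complex transseries}. He showed that they contain solutions to all nontrivial algebraic differential equations in one unknown, although they are not differentially closed. The introduction of \cite{ADH} raises the question of their model theory. We answer it for the most natural of these fields, and we show that the answer depends on the choices made in the construction.

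\medskip\noindent
The field in question, $\TC$, is built in Section~\ref{construction}. (We use well-based supports, as in \cite{ADH}; those in \cite{vdH} are grid-based.) Its main features are these:
\begin{enumerate}
\item Its elements are series $f=\sum_{\fm}f_{\fm}\fm$ with complex coefficients and monomials $\fm$ from an ordered group. Each $f\neq0$ has a leading term $c_f\fd_f$, and $f\preccurlyeq g$ means $\fd_f\preccurlyeq\fd_g$.
\item The monomials are the elements $e^a$, where $a\in\TC$ involves only monomials $\succ1$. They include $\ell_0=x$ and $\ell_{n+1}=\log\ell_n$.
\item For $a\neq0$ we have $e^a\succ1$ iff $c_a$ lies in the half-plane
\[
P:=\{c\in\C:\operatorname{Re}c>0\}\cup i\R^{>}.
\]
For instance, $x^n\prec e^{ix}\prec e^{\varepsilon x}$ for all $n$ and all real $\varepsilon>0$.
\item Differentiation is termwise, with $x'=1$ and $(e^a)'=a'e^a$. Every element of $\TC$ is a derivative and also a logarithmic derivative.
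\end{enumerate}
The other fields of complex transseries arise when $P$ in (3) is replaced by a half-plane depending on $\fd_a$.

\medskip\noindent
There is no field ordering on $\TC$. In its place we take as a primitive the multiplicative group $\Pi:=\{f\neq0:c_f\in\R^>\}$, and we work in the language
\[
\mathcal L:=\{0,1,i,+,-,\cdot,\partial,\preccurlyeq,\Pi\}.
\]

\begin{thm}\label{mainA}
The $\mathcal L$-theory of $\TC$ is model complete, decidable, and NIP. It is axiomatized by the theory $T_{\C}$ of Section~\ref{theory}. A subset of $\C^n=\R^{2n}$ is definable in $\TC$ iff it is semialgebraic. Moreover, $i$, $\preccurlyeq$ and $\Pi$ are definable without parameters in the differential field $\TC$.
\end{thm}

\begin{thm}\label{mainB}
For every $A\subseteq\R^{>1}$ there is a field of complex transseries in which $(\R;+,\cdot,A)$ is definable from the differential field structure. Hence some of these fields are undecidable, and they have $2^{\aleph_0}$ different theories.
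\end{thm}

\noindent
In particular, one can decide whether a system of algebraic differential equations over $\Q(x)$, in any number of unknowns and with asymptotic side conditions, has a solution in $\TC$. The method of \cite{vdH} treats one equation in one unknown. We know of no earlier result on the first-order theory of any field of complex transseries.

\medskip\noindent
The closest earlier work is the model completeness of $\T$ in \cite[\S\S16.1--16.2]{ADH}. We follow its division into cases and use the theory of newtonian fields on which it rests. That proof depends on the ordering: in the two cases where a new element brings infinitely many new values with it, its cut in an ordered field determines the extension. In $\TC$ each new value also carries a direction in the unit circle. These directions are linked to each other, because by (3) the size of $f$ is read from an \emph{integral} of $f'/f$.

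To handle this we use the main idea of Gehret's analysis of the asymptotic couple of logarithmic transseries \cite{Gehret}. He expresses asymptotic integration through a \emph{successor function} $s$, computes $s\alpha$ as $\psi(\alpha-\delta)$ for a sufficiently high $\delta$, and adjoins whole chains of new $\psi$-values by building ever longer pieces from the far end. Lemma~\ref{signidentity} lifts his formula for $s$ to directions, and Lemmas~\ref{topexists} and~\ref{chain} build the chains. The proof of NIP uses the counting method of \cite{GehretNIP}.

\subsection{Conventions}
The letters $m,n$ denote natural numbers. Notation for valued differential fields is that of \cite{ADH}. Thus $K$ has constant field $C$, valuation $v$, value group $\Gamma$, and valuation ring $\cO$ with maximal ideal $\fo$. Subscripts name the field when necessary. We write $f\preccurlyeq g$, $f\prec g$, $f\asymp g$ for $vf\geq vg$, $vf>vg$, $vf=vg$, and $f\sim g$ for $f-g\prec g$. Also $f^\dagger:=f'/f$ and $K^\dagger:=\{f^\dagger:f\in K^\times\}$. The differential field generated by $y$ over $K$ is $K\langle y\rangle$. ``Definable'' allows parameters unless we say otherwise.

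\section{Polar Fields}\label{polar}

\noindent
We first collect the results we need from \cite{ADH}, and then introduce the structures that take the place of $H$-fields.

\medskip\noindent
In this paper \textbf{d-valued} means differential-valued of $H$-type. That is, $K$ has characteristic $0$, $\cO=C+\fo$, and for all nonzero $f,g\prec1$,
\[
f\prec g\Longleftrightarrow f'\prec g',\qquad f\prec g\Longrightarrow f^\dagger\succcurlyeq g^\dagger .
\]
The equivalence then holds for all nonzero $f,g\not\asymp1$. The \textbf{asymptotic couple} $(\Gamma,\psi)$ of $K$ is given by $\psi(vf):=v(f^\dagger)$ for $f\not\asymp1$, and $\psi(0):=\infty$. Put $\Psi:=\psi(\Gamma^{\neq})$ and $\alpha':=\alpha+\psi(\alpha)$. The map $\psi$ is a valuation on $\Gamma$, it is decreasing on $\Gamma^>$, the map $\alpha\mapsto\alpha'$ is strictly increasing on $\Gamma^{\neq}$, and $\Psi<(\Gamma^>)'$. We call $K$ \textbf{grounded} if $\Psi$ has a maximum; then $\Gamma\setminus(\Gamma^{\neq})'=\{\max\Psi\}$ by \cite[9.2.16]{ADH}.

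\medskip\noindent
Suppose $K$ has \textbf{asymptotic integration}, meaning $\Gamma=(\Gamma^{\neq})'$. Then $(\Gamma^<)'$ is the downward closure of $\Psi$. We call $g\in K$ \textbf{active} if $vg\in(\Gamma^<)'$, and let $\I(K)$ be the $\cO$-module of elements that are not active. For $f\in K^\times$,
\[
f^\dagger\text{ is active}\Longleftrightarrow f\not\asymp1,\qquad f'\text{ is active}\Longleftrightarrow f\succ1.
\]
An element of $K$ is active in $K$ iff it is active in a given extension with asymptotic integration.

\medskip\noindent
For the definitions of \textbf{$\omega$-free} and \textbf{newtonian} see \cite[\S11.7, Chapter 14]{ADH} or the summary in \cite{PC}. The first is expressed by a $\forall\exists$-sentence and implies asymptotic integration. The second is expressed by a recursive set of sentences. We use them only through the following results.

\begin{fact}\label{facts}
Let all fields below be d-valued.
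\begin{enumerate}
\item If $\Psi$ has no maximum and $K$ is a directed union of grounded subfields, then $K$ is $\omega$-free \cite[11.7.15]{ADH}. If in addition these subfields are spherically complete and $\partial K=K$, then $K$ is newtonian \cite[15.0.1]{ADH}.
\item If $K$ is $\omega$-free, then so is each differentially algebraic extension of $K$ \cite[13.6.1]{ADH}.
\item If $K$ is $\omega$-free, $E\subseteq K$, and $\Psi_E$ is cofinal in $\Psi$, then $E$ is $\omega$-free. (Indeed, $\Gamma_E^<$ is cofinal in $\Gamma^<$, so the sequence $(\omega_\rho)$ of $E$ also serves for $K$, and \cite[11.7.8]{ADH} applies.)
\item If $K$ is $\omega$-free and $\Gamma$ is divisible, then $K$ has an immediate, differentially algebraic, newtonian extension which embeds over $K$ into every $\omega$-free newtonian extension of $K$ \cite[14.5.4]{ADH}.
\item If $K$ is $\omega$-free and newtonian, then $K$ is henselian, $\partial K=K$, and $\I(K)\subseteq K^\dagger$ \cite[\S14.2]{ADH}.
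\item Let $K$ be $\omega$-free and newtonian with divisible $\Gamma$. Let $y\notin K$ lie in an $\omega$-free extension, and suppose $\{v(y-a):a\in K\}$ has no maximum. Then $K\langle y\rangle$ is an immediate extension of $K$. If $y^*$ in another $\omega$-free extension satisfies $v(y^*-a)=v(y-a)$ for all $a\in K$, then $y\mapsto y^*$ gives an isomorphism $K\langle y\rangle\to K\langle y^*\rangle$ of valued differential fields over $K$ \cite[14.0.2, 11.4.7, 11.4.8]{ADH}.
\end{enumerate}
\end{fact}

\noindent
For a real closed field $R$ and $C=R[i]$, put
\[
S:=\{c\in C:c\bar c=1\},\qquad S^+:=\{c\in S:\operatorname{Re}c>0\}\cup\{i\}.
\]
The circle $S$ is the disjoint union of the two \textbf{half-circles} $S^+$ and $-S^+$. Each element of $S$ has a square root in $S^+$. Consequently \emph{the product of any two half-circles is all of $S$}.

\begin{definition}\label{polardef}
A \textbf{polar field} is a d-valued field $K$ with an element $i$, $i^2=-1$, and a subgroup $\Pi$ of $K^\times$, subject to (P1)--(P3):
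\begin{itemize}
\item[(P1)] $\Pi\cap C=R^>$ for a real closed subfield $R$ of $C$ with $C=R[i]$;
\item[(P2)] $1+\fo\subseteq\Pi$ and $K^\times=C^\times\Pi$.
\end{itemize}
These give $K^\times=S\times\Pi$. We denote the projection $K^\times\to S$ by $\sgn$, and require:
\begin{itemize}
\item[(P3)] if $a\succ1$ and $f^\dagger\sim a'$, then $f\succ1\Longleftrightarrow\sgn a\in S^+$.
\end{itemize}
A polar field is \textbf{closed} if it is $\omega$-free and newtonian and $K^\dagger=K$.
\end{definition}

\noindent
Embeddings of polar fields are $\mathcal L$-embeddings; they preserve $\sgn$. If $K$ is closed, then $\Gamma$ is divisible, since $h^\dagger=f^\dagger/n$ gives $h^n\in C^\times f$. Being henselian, $K$ is then algebraically closed. In a closed polar field we can solve $f^\dagger=g$ with any prescribed value of $\sgn f$.

\begin{lemma}\label{subfield}
A differential subfield $E$ of a polar field is a polar subfield iff $C_E$ is algebraically closed, $\cO_E=C_E+\fo_E$, and $\sgn(E^\times)\subseteq E$.
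\end{lemma}
\begin{proof}
The conditions are clearly necessary. If they hold, then $C_E$ is closed under $c\mapsto\bar c=c/(\sgn c)^2$, which gives (P1). The rest is inherited.
\end{proof}

\section{Complex Transseries}\label{construction}

\noindent
This section adapts the construction of $\T$ in \cite[Appendix A]{ADH}, using the ordering of monomials from \cite{vdH}.

\medskip\noindent
A \textbf{sector} is a set $uP$ or $u\overline P$ with $u\in\C^\times$. For an ordered multiplicative group $\fM$, let $\C[[\fM]]$ be the Hahn field of series with reverse well-ordered support. Suppose a sector $P_{\fm}$ is given for each $\fm\succ1$ in $\fM$. Then the additive group $\C[[\fM^{\succ1}]]$ is ordered by
\[
a>0:\Longleftrightarrow a\neq0\text{ and }c_a\in P_{\fd_a},
\]
and $0<a<b$ implies $a\preccurlyeq b$. For an ordered additive group $J$ we let $\exp(J)=\{e^a:a\in J\}$ be a multiplicative copy of $J$, with inverse map $\log$.

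\medskip\noindent
Order $J:=\bigoplus_{n\geq1}\C\ell_n$ by this rule, with $\ell_1\succ\ell_2\succ\cdots$ and all sectors equal to $P$. Put $\fM_0:=\exp(J)$ and identify $\ell_n$ with $e^{\ell_{n+1}}$ for all $n$. Recursively, choose sectors for those $\fm\succ1$ in $\fM_m$ that have none yet, always taking $P_{\ell_n}=P$, and put
\[
\fM_{m+1}:=\exp\big(\C[[\fM_m^{\succ1}]]\big)\supseteq\fM_m.
\]
Inside these groups define
\[
\fG_{0,n}:=\exp(\C\ell_{n+1}),\qquad \fG_{m+1,n}:=\exp\big(\C[[\fG_{m,n}^{\succ1}]]+\C\ell_{n+1}\big),\qquad K_{m,n}:=\C[[\fG_{m,n}]].
\]
Induction on $m$ gives $\fG_{m,n}\subseteq\fG_{m+1,n}\cap\fG_{m+1,n+1}$. The directed union $K:=\bigcup_{m,n}K_{m,n}$ is the \textbf{field of complex transseries} for the chosen sectors. When all sectors equal $P$ we denote it by $\TC$. \emph{In the rest of this section the sectors are arbitrary.}

\medskip\noindent
Fix $n$, and put $\fG_{-1,n}:=\{1\}$. Let $A_m$ be the group of series with support in $\fG_{m,n}^{\succ1}\setminus\fG_{m-1,n}$. Induction on $m$ shows that $\fG_{m,n}^{\succ1}\succ\ell_{n+1}$, and that $\fG_{m+1,n}=\exp(A_m)\times\fG_{m,n}$ with $\fG_{m,n}$ convex. Thus $K_{m+1,n}=K_{m,n}[[\exp(A_m)]]$. Let $\partial_n$ be termwise differentiation with respect to $\ell_n$ on $K_{0,n}$, and extend it to each $K_{m+1,n}$ by
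\[
\partial_n\sum_{a\in A_m}f_ae^a:=\sum_{a\in A_m}(\partial_nf_a+f_a\partial_na)e^a .
\]
This derivation commutes with infinite sums. With $\partial_n\ell_{n+1}:=1/\ell_n$ it satisfies $\partial_n\fm=\fm\,\partial_n\log\fm$ for monomials $\fm$. Hence $\partial_{n+1}=\ell_n\partial_n$ on $K_{m,n}$, by induction on $m$. So the derivations $(\ell_0\cdots\ell_{n-1})^{-1}\partial_n$ combine to a derivation of $K$, and $K_{m,n}$ is a differential subfield when $m\geq n$.

\begin{lemma}\label{monomials}
If $\fm\prec\fn$ are monomials of $K$ different from $1$, then $\fm',\fn'\neq0$ and $\fm'\prec\fn'$.
\end{lemma}
\begin{proof}
We use induction on $m$ with $\fm,\fn\in\fM_m$. Put $a:=\log\fm$ and $b:=\log\fn$. Then $a',b'\neq0$, and $a\preccurlyeq b$ implies $a'\preccurlyeq b'$. For $m=0$ this holds because $\ell_1'\succ\ell_2'\succ\cdots$, and for $m>0$ it follows from the inductive hypothesis. If $a\preccurlyeq b$, then $\fm'=a'\fm\prec b'\fn=\fn'$.

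Suppose $a\succ b$. Take $n$ such that $\fm,\fn$ lie in $\bigcup_k\fG_{k,n}$, and let $k$ be least with $\fm\in\fG_{k,n}$. Then $k\geq1$, as $a\succ b\succcurlyeq\ell_{n+1}$. By convexity $\fn\in\fG_{k,n}$, and $b-a\sim-a$ gives $\fn/\fm\succ\fG_{k-1,n}$. Since $a'/b'=\partial_na/\partial_nb\in K_{k-1,n}$, we get $a'/b'\prec\fn/\fm$.
\end{proof}

\begin{prop}\label{model}
The field $K$ is d-valued with constant field $\C$. It is $\omega$-free and newtonian, and $K^\dagger=K$. In particular, $\TC$ is a closed polar field.
\end{prop}
\begin{proof}
By Lemma~\ref{monomials}, $f\not\asymp1$ implies $f'\sim c_f\fd_f'$ and $f^\dagger\sim(\log\fd_f)'$. It follows that $K$ is d-valued with constant field $\C$. For $m\geq n$ the subfield $K_{m,n}$ is spherically complete and grounded, and the maximum of its $\Psi$-set is $v(\ell_{n+1}')$. These maxima are strictly increasing in $n$.

Thus every nonzero element of $K_{m,n}$ is $\sim c\fm'$ for some $c\in\C^\times$ and some $\fm\neq1$ in $\fG_{m,n}\cup\{\ell_{n+1}\}$. Given $f\in K_{m,n}$, subtract such terms $c\fm'$ successively, taking infinite sums at limit stages. By Lemma~\ref{monomials} the monomials $\fm$ used are strictly decreasing, so the process ends, with $f=g'$ for some $g\in K_{m+1,n+1}$. Hence $\partial K=K$, and Fact~\ref{facts}(1) applies. Writing $g=a+c+\varepsilon$, where $a$ has support $\succ1$, $c\in\C$ and $\varepsilon\prec1$, we also get $f=\big(e^a\sum_k\varepsilon^k/k!\big)^\dagger$.

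In $\TC$, (P1) and (P2) are clear, with $\sgn f=c_f/|c_f|$. If $a\succ1$ and $f^\dagger\sim a'$, then $f\not\asymp1$ and $a\sim\log\fd_f$. So $f\succ1$ iff $c_a\in P$, which is (P3).
\end{proof}

\section{Signs of Asymptotic Integrals}\label{signs}

\noindent
\emph{Throughout this section $K$ is a polar field with asymptotic integration.} For $\alpha\in\Gamma$ let $\int\alpha$ be the element of $\Gamma^{\neq}$ with $(\int\alpha)'=\alpha$. Gehret's \textbf{successor function} is $s\alpha:=\psi(\int\alpha)$. It commutes with embeddings.

\begin{fact}[{\cite[3.2--3.6]{Gehret}}]\label{successor}
For $\alpha,\beta\in\Gamma$:
\begin{enumerate}
\item $\int\alpha=\alpha-s\alpha$;
\item $s$ is increasing on $(\Gamma^<)'$, and $\alpha<s\alpha$ for $\alpha\in(\Gamma^<)'$;
\item if $s\alpha<s\beta$, then $\psi(\beta-\alpha)=s\alpha$.
\end{enumerate}
\end{fact}

\noindent
If $s\alpha=s\beta$, then $\alpha-\beta=\int\alpha-\int\beta$ by (1). Together with (3) this shows that
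\begin{equation}\label{ultra}
\psi(\alpha-\beta)\geq\min(s\alpha,s\beta)\qquad\text{for all }\alpha,\beta\in\Gamma.
\end{equation}

\begin{definition}
Let $g$ be active. There is $a\succ1$ with $a'\sim g$, and $a$ is unique up to $\sim$. We put
\[
\sigma(g):=\sgn a,\qquad \rho(g):=\sgn g/\sigma(g).
\]
\end{definition}

\noindent
Both depend only on the $\sim$-class of $g$, and they do not change in extensions with asymptotic integration. For $c\in C^\times$ we have $\sigma(cg)=\sgn(c)\sigma(g)$ and $\rho(cg)=\rho(g)$. Axiom (P3) now reads:
\begin{equation}\label{orient}
\text{if $f^\dagger$ is active, then}\quad f\succ1\Longleftrightarrow\sigma(f^\dagger)\in S^+.
\end{equation}

\medskip\noindent
The next lemma computes $\rho$ without integrating. On values it is Fact~\ref{successor}(3). The underlying formula for asymptotic integrals goes back to Rosenlicht \cite{Rosenlicht}.

\begin{lemma}[Sign Identity]\label{signidentity}
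Let $\delta\in\Psi$ and $v\phi=s\delta$. If $vg\leq\delta$, then
\[
v\big((g/\phi)^\dagger\big)=s(vg)>vg,\qquad \rho(g)=\sgn\big((g/\phi)^\dagger\big).
\]
\end{lemma}
\begin{proof}
By Fact~\ref{successor}(2), $vg<s(vg)\leq s\delta<s(v\phi)$. Take $a\succ1$ with $a'\sim g$, so that $g/a\sim a^\dagger$ has value $s(vg)$. Then $h:=g/(a\phi)$ has value $s(vg)-v\phi$, and \eqref{ultra} gives $\psi(vh)>s(vg)$. Hence $h^\dagger\prec a^\dagger$; this is also true when $vh=0$, since $h^\dagger$ is then not active. Therefore $(g/\phi)^\dagger=a^\dagger+h^\dagger\sim g/a$.
\end{proof}

\section{Embedding Lemmas}\label{embeddings}

\noindent
\emph{Throughout this section $L$ and $M$ are closed polar fields and $E$ is a polar subfield of both.} Embeddings are over $E$. Our first remark needs no proof beyond Lemma~\ref{subfield} and (P2): a differential subfield $F$ of $L$ that is an immediate extension of $E$ is a polar subfield, and each valued differential field embedding $F\to M$ over $E$ is an $\mathcal L$-embedding.

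\begin{lemma}[Adjoining constants]\label{constants}
Let $D\supseteq C_E$ be an algebraically closed subfield of $C_L$ that is closed under conjugation. Let $j:D\to C_M$ be a field embedding over $C_E$ with $j(D\cap R_L)\subseteq R_M$. Then $E(D)$ is a polar subfield of $L$, and $j$ extends to an embedding $E(D)\to M$.
\end{lemma}
\begin{proof}
The field $E$ is linearly disjoint over $C_E$ from both $C_L$ and $C_M$. So $j$ extends to a differential field embedding of $E(D)$. Consider $f=\sum_kd_ke_k$, with $e_k\in E^\times$ and $d_k\in D$ linearly independent over $C_E$. Let $e$ be one of the $e_k$ of least value, and take $c_k\in C_E$ with $e_k-c_ke\prec e$. Then $d:=\sum_kc_kd_k\neq0$, so $f\sim de$ and $j(f)\sim j(d)e$. Thus every nonzero element of $E(D)$ has such a leading term, and $j$ preserves it. As $j$ preserves $\sgn$ on $D$, the lemma follows.
\end{proof}

\noindent
For a family $t=(t_j)$ and a finitely supported family of integers $k=(k_j)$, write $t^k:=\prod_jt_j^{k_j}$.

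\begin{lemma}[Adjoining monomials]\label{adjoin}
Let $(t_j)$ in $L^\times$ and $(t_j^*)$ in $M^\times$ be families such that:
\begin{enumerate}[(a)]
\item $\sgn t_j=\sgn t_j^*\in E$ for all $j$;
\item $t_j'=Q_j(t)$ and $(t_j^*)'=Q_j(t^*)$ for certain Laurent polynomials $Q_j$ over $E$;
\item for all $e\in E^\times$ and $k\neq0$, the elements $(et^k)^\dagger$ and $(e(t^*)^k)^\dagger$ are active, and $\sigma$ sends either both or neither into $S^+$.
\end{enumerate}
Then $E(t)$ is a polar subfield of $L$, each of its nonzero elements is $\sim$ to some $et^k$, and $t_j\mapsto t_j^*$ defines an embedding $E(t)\to M$.
\end{lemma}
\begin{proof}
Let $k\neq0$. By (c) and \eqref{orient}, neither $et^k$ nor $e(t^*)^k$ is $\asymp1$, and one is $\succ1$ iff the other is. So a nonzero Laurent polynomial over $E$ has a unique dominant term at $t$, and the same term is dominant at $t^*$. Hence $t_j\mapsto t_j^*$ defines a valued field embedding, and the residue field does not grow. The embedding preserves $\sgn$ by (a) and the derivation by (b).
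\end{proof}

\noindent
There are two ways in which a single element forces infinitely many new values on us. In the first, the new elements of the $\Psi$-set lie above $\Psi_E$.

\begin{definition}
Suppose $E$ has asymptotic integration. A \textbf{logarithmic sequence over $E$} is a sequence $(y_n)$ of elements $y_n\succ1$ with $v(y_0')>\Psi_E$ and $y_{n+1}'=y_n^\dagger$ for all $n$. Its \textbf{signs} are $\sgn y_0'$ and $\sgn y_0,\sgn y_1,\dots$.
\end{definition}

\noindent
For such a sequence we have
\begin{equation}\label{logs}
y_n^\dagger=y_0'/(y_0\cdots y_n),\qquad \sigma(y_n^\dagger)=\sgn y_{n+1}\in S^+ .
\end{equation}
If $\Psi_E$ is not cofinal in $\Psi_L$, then $L$ contains a logarithmic sequence over $E$: integrate an active element of value $>\Psi_E$ to get $y_0$, and continue using $\partial L=L$.

\begin{lemma}[A chain on top: uniqueness]\label{topunique}
Suppose $E$ is closed. Let $(y_n)$ in $L$ and $(y_n^*)$ in $M$ be logarithmic sequences over $E$ with the same signs, all lying in $E$. Then $F:=E\langle y_0,y_1,\dots\rangle$ is an $\omega$-free polar subfield of $L$, the values $v(y_n^\dagger)$ are cofinal in $\Psi_F$, and $y_n\mapsto y_n^*$ defines an embedding $F\to M$.
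\end{lemma}
\begin{proof}
Put $\gamma:=y_0'$ and $\lambda:=\gamma^\dagger$. Since $\gamma$ is active, $s(v\gamma)>v\gamma>\Psi_E$. Each $a\in E$ is $h^\dagger$ for some $h\in E^\times$, and then Fact~\ref{successor}(3) gives
\begin{equation}\label{lambda}
v(\lambda-a)=\psi(v\gamma-vh)=s(vh)\in\Psi_E .
\end{equation}
These values have no maximum, because $s\alpha<s(s\alpha)$. The same formula holds for the corresponding element $\lambda^*$ of $M$. By Fact~\ref{facts}(6), $E_1:=E\langle\lambda\rangle$ is an immediate extension of $E$, which we may identify with $E\langle\lambda^*\rangle$.

We apply Lemma~\ref{adjoin} over $E_1$ to the family $\gamma,y_0,y_1,\dots$. Conditions (a) and (b) hold by hypothesis and \eqref{logs}. For $e\in E_1^\times$,
\[
\big(e\gamma^ky_0^{k_0}\cdots y_n^{k_n}\big)^\dagger=(e^\dagger+k\lambda)+k_0y_0^\dagger+\dots+k_ny_n^\dagger .
\]
Here $y_0^\dagger\succ y_1^\dagger\succ\cdots$ are active, with values above $\Psi_E$. Suppose $k\neq0$ or $e\not\asymp1$. Since $e^\dagger\in E+\I(E_1)$, formula \eqref{lambda} shows that $e^\dagger+k\lambda$ has its value in $\Psi_E$. So this term dominates the sum, and $\sigma$ can be computed in $E_1$. Now suppose $k=0$ and $e\asymp1$. Then $e^\dagger$ is not active, so the sum is $\sim k_jy_j^\dagger$ for the least $j$ with $k_j\neq0$, and $\sigma(k_jy_j^\dagger)=\sgn(k_j)\sgn y_{j+1}$. The same computation applies in $M$. This proves (c) and gives the embedding.

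It also shows that the differential subfield $E_1(\gamma,y_0,\dots,y_n)$ is grounded, with largest $\psi$-value $v(y_n^\dagger)$. So $F$ is $\omega$-free by Fact~\ref{facts}(1).
\end{proof}

\begin{lemma}[A chain on top: existence]\label{topexists}
Suppose $E$ has asymptotic integration and $M$ is $|E|^+$-saturated. Let $u,w_0\in S_M$ and $w_1,w_2,\ldots\in S_M^+$. Then $M$ contains a logarithmic sequence $(y_n)$ over $E$ with $\sgn y_0'=u$ and $\sgn y_n=w_n$ for all $n$.
\end{lemma}
\begin{proof}
By saturation it is enough to find $y_0,\dots,y_N$ for a given $N$. Saturation also gives $y_{N+2}\succ1$ with $v(y_{N+2}')>\Psi_E$. Put $\tau:=\sgn y_{N+2}^\dagger$, and take $\eta\in S_M^+$ with $w_0\cdots w_N\eta^2\tau=u$. Multiplying $y_{N+2}$ by a constant, which does not change $\tau$, we arrange $\sgn y_{N+2}=\eta$.

For $n=N+1,\dots,0$ in turn, choose $y_n$ with $y_n^\dagger=y_{n+1}'$, taking $\sgn y_{N+1}=\eta$ and $\sgn y_n=w_n$ for $n\leq N$. At each step $y_n\succ1$ by (P3). Also $\psi(vy_n)=v(y_{n+1}')>\Psi_E$, so $\Gamma_E^<<vy_n<0$, and therefore $v(y_n')>(\Gamma_E^<)'\supseteq\Psi_E$. Finally, $y_0'=y_0\cdots y_{N+2}\,y_{N+2}^\dagger$ has sign $u$.
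\end{proof}

\noindent
In the second case the new elements of the $\Psi$-set lie in cuts below the top. \emph{For the remainder of this section, $E$ is closed, $C_E=C_L$, and $\Psi_E$ is cofinal in $\Psi_L$.} Call a nonzero element of $L$ or $M$ \textbf{new} if its value is not in $\Gamma_E$. New elements $t\in L$ and $t^*\in M$ have the \textbf{same cut} if $t\succ e\Leftrightarrow t^*\succ e$ for all $e\in E^\times$. If moreover $t$ is active, then so is $t^*$, by cofinality.

\begin{lemma}[Stepping back]\label{step}
Let $t,w\in L$ be new and active, with $t^\dagger=b+w$ and $b\in E$. Let $w^*\in M$ have the same cut as $w$, with $\sigma(w^*)\in S^+\Leftrightarrow\sigma(w)\in S^+$, and let $(t^*)^\dagger=b+w^*$. Then $t^*$ is new and has the same cut as $t$, and $w\prec t$ and $w^*\prec t^*$. Moreover, one of the following holds, and which one is determined by $t$, $b$, $w$ alone:
\begin{enumerate}[(i)]
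\item $\rho(t^*)=\rho(t)$;
\item $\rho(t)=\sgn w$ and $\rho(t^*)=\sgn w^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $e\in E^\times$ we have
\[
(t/e)^\dagger=(b-e^\dagger)+w,\qquad (t^*/e)^\dagger=(b-e^\dagger)+w^*.
\]
Either both are $\sim b-e^\dagger$, which is then active, or they are $\sim w$ and $\sim w^*$ respectively. In both cases \eqref{orient} shows that $t^*\not\asymp e$ and that $t\succ e\Leftrightarrow t^*\succ e$.

Now take $\delta\in\Psi_E$ with $vt<\delta$, so also $vt^*<\delta$, and take $\phi\in E$ with $v\phi=s\delta$. We use the displayed formulas with $e=\phi$, and apply the Sign Identity in $L$ and in $M$. It gives $t\succ(t/\phi)^\dagger\succcurlyeq w$, and likewise $t^*\succ w^*$. It also gives (i) if $b-\phi^\dagger\succ w$, and (ii) otherwise.
\end{proof}

\noindent
In the next lemma the difficulty is to start the recursion. A cut need not determine $\rho$, and in case (ii) a wrong value of $\rho$ is passed on at each step. We correct it by spending two extra terms of the chain.

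\begin{lemma}[A chain in the middle]\label{chain}
Let $t_0,t_1,\ldots\in L$ be new and active, with $t_n^\dagger=b_n+t_{n+1}$ and $b_n\in E$. Suppose $M$ is $|E|^+$-saturated. Then $E(t_0,t_1,\dots)$ is a polar subfield of $L$ and embeds into $M$.
\end{lemma}
\begin{proof}
Say that $t^*\in M$ \textbf{matches} $t_n$ if it has the same cut as $t_n$, with $\sgn t^*=\sgn t_n$ and $\rho(t^*)=\rho(t_n)$. Then also $\sigma(t^*)=\sigma(t_n)$.

We first show that each $t_N$ has a match. Write $(t,u,w):=(t_N,t_{N+1},t_{N+2})$. By saturation some $w^*\in M$ has the same cut as $w$. Let $\eta,\zeta\in S_M$ lie in the same half-circles as $\sigma(u)$ and $\sigma(w)$, respectively; they will be specified below. Multiply $w^*$ by a constant so that $\sigma(w^*)=\zeta$. This does not affect $\rho(w^*)$. Then choose $u^*$ and $t^*$ with
\[
(u^*)^\dagger=b_{N+1}+w^*,\quad\sigma(u^*)=\eta,\qquad(t^*)^\dagger=b_N+u^*,\quad\sgn t^*=\sgn t .
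\]
By Lemma~\ref{step}, $u^*$ and $t^*$ have the same cuts as $u$ and $t$. It remains to arrange $\rho(t^*)=\rho(t)$.

\textbf{Case 1:} (i) holds for $(t,u)$. Then any $\eta,\zeta$ will do.

\textbf{Case 2:} (ii) holds for $(t,u)$ and (i) holds for $(u,w)$. Take $\eta=\sigma(u)$. Then
\[
\rho(t^*)=\sgn u^*=\eta\rho(u^*)=\sigma(u)\rho(u)=\sgn u=\rho(t).
\]

\textbf{Case 3:} (ii) holds for both pairs. Then $\rho(t^*)=\eta\rho(u^*)=\eta\sgn w^*=\eta\zeta\rho(w^*)$. The product of two half-circles is $S_M$, so we can choose $\eta,\zeta$ to make this equal to $\rho(t)$.

Next, suppose $t_{n+1}^*$ matches $t_{n+1}$. Choose $t_n^*$ with $(t_n^*)^\dagger=b_n+t_{n+1}^*$ and $\sgn t_n^*=\sgn t_n$. By Lemma~\ref{step}, $t_n^*$ matches $t_n$, in case (i) and in case (ii). Starting from a match for $t_N$, we thus get matches $t_N^*,\dots,t_0^*$ related by these equations. Matching is expressed by a set of formulas over $E$. So saturation yields an infinite sequence $(t_n^*)$ in which $t_n^*$ matches $t_n$ and $(t_n^*)^\dagger=b_n+t_{n+1}^*$ for all $n$.

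By Lemma~\ref{step}, $t_0\succ t_1\succ\cdots$ and $t_0^*\succ t_1^*\succ\cdots$. For $e\in E^\times$ and $k\neq0$,
\[
(et^k)^\dagger=a+\sum_nk_nt_{n+1},\qquad\text{where }a:=e^\dagger+\sum_nk_nb_n\in E.
\]
Let $n$ be least with $k_n\neq0$. The sum is $\sim a$ if $a\succ t_{n+1}$, and $\sim k_nt_{n+1}$ otherwise. The same alternative occurs in $M$. In both cases the two sums are active and have the same $\sigma$-value. Now apply Lemma~\ref{adjoin}.
\end{proof}

\section{The Theory $T_{\C}$}\label{theory}

\begin{thm}[Embedding Theorem]\label{embedding}
Let $L$ and $M$ be closed polar fields, with $M$ being $|L|^+$-saturated, and let $E$ be an $\omega$-free polar subfield of $L$. Then every embedding $E\to M$ extends to an embedding $L\to M$.
\end{thm}
\begin{proof}
The union of a chain of $\omega$-free polar subfields is again one. By Zorn's Lemma we may assume that the embedding extends to no larger $\omega$-free polar subfield of $L$. We identify $E$ with its image and prove that $E=L$. The extensions of $E$ in Steps 1--4 are differentially algebraic, so they are $\omega$-free by Fact~\ref{facts}(2).

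\textbf{Step 1:} $C_E=C_L$. By saturation, the real closed field $R_L$ embeds into $R_M$ over $R_E$. Apply Lemma~\ref{constants} with $D=C_L$.

\textbf{Step 2:} $\Gamma_E$ is divisible. Otherwise take a prime $p$ and $e\in E\cap\Pi$ with $ve\notin p\Gamma_E$. There are $t\in\Pi_L$ and $t^*\in\Pi_M$ with $t^p=e$ and $(t^*)^p=e$: divide any $p$th root by its sign. The values of $1,t,\dots,t^{p-1}$ lie in distinct cosets of $\Gamma_E$. So each nonzero element of $E(t)$ has a dominant term $at^k$, which is determined by comparing $p$th powers in $E$. Hence $E(t)$ is polar and $t\mapsto t^*$ embeds it into $M$, contradicting maximality.

\textbf{Step 3:} $E$ is newtonian. The extension in Fact~\ref{facts}(4) is immediate and embeds into both $L$ and $M$, so it equals $E$. In particular $E$ is henselian, and hence algebraically closed.

\textbf{Step 4:} $E^\dagger=E$. Suppose $g\in E\setminus E^\dagger$. The group $E^\dagger$ is divisible and contains $\I(E)$. So $e^\dagger+kg$ is active for all $e\in E^\times$ and $k\in\Z^{\neq}$, and its $\sigma$-value can be computed in $E$. Take $t\in\Pi_L$ and $t^*\in\Pi_M$ with logarithmic derivative $g$. Lemma~\ref{adjoin} embeds $E(t)$ into $M$, a contradiction. Thus $E$ is closed.

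\textbf{Step 5:} $\Psi_E$ is cofinal in $\Psi_L$. Otherwise $L$ contains a logarithmic sequence over $E$. Its signs lie in $C_L=C_E$. By \eqref{logs} and Lemma~\ref{topexists}, $M$ contains one with the same signs, and Lemma~\ref{topunique} contradicts maximality. By Fact~\ref{facts}(3), every polar field between $E$ and $L$ is now $\omega$-free.

\textbf{Step 6:} each $y\in L\setminus E$ has the form $b+w$ with $b\in E$ and $w$ new. Suppose $\{v(y-a):a\in E\}$ has no maximum. Then this set lies in $\Gamma_E$. Finitely many of the conditions $v(y^*-a)=v(y-a)$ are satisfied by any $y^*\in E$ close enough to $y$, so some $y^*\in M$ satisfies them all. Fact~\ref{facts}(6) then contradicts maximality. So there is $b\in E$ with $v(y-b)$ maximal. Since $E$ and $L$ have the same residue field, $y-b$ is new.

\textbf{Step 7:} $E=L$. Otherwise Step 6 gives a new element of $L$. For any new $t$ we have $t^\dagger\notin E$, because $E^\dagger=E$ and $C_E=C_L$. So $t^\dagger=b+w$ with $b\in E$ and $w$ new. Writing $b=h^\dagger$ with $h\in E^\times$, we see that $w=(t/h)^\dagger$ is active. Iterating gives a sequence as in Lemma~\ref{chain}, and that lemma contradicts maximality.
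\end{proof}

\begin{cor}\label{elementary}
The theory of closed polar fields is model complete. If $L,M$ are closed polar fields and $E$ is an $\omega$-free polar subfield of $L$, then every embedding $E\to M$ is a partial elementary map from $L$ to $M$.
\end{cor}
\begin{proof}
Let $K\subseteq L$ be closed polar fields. By Theorem~\ref{embedding}, $L$ embeds over $K$ into an elementary extension of $K$. Robinson's test gives model completeness. For the second claim, extend the given map to an embedding of $L$ into an elementary extension of $M$. This embedding is elementary.
\end{proof}

\noindent
Let $T_{\C}$ be the theory of closed polar fields together with, for each $n$, the axiom
\[
\text{there are $y_0,\dots,y_n\in\Pi$, all $\succ1$, with $y_0'=1$ and $y_{k+1}'=y_k^\dagger$ for $k<n$.}
\]

\begin{cor}\label{complete}
The theory $T_{\C}$ is complete, model complete and decidable, and $\TC\models T_{\C}$.
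\end{cor}
\begin{proof}
By Proposition~\ref{model}, $\TC$ is a model, with $y_k=\ell_k$. Let $L,M$ be $\aleph_1$-saturated models. Each contains an infinite sequence as in the axioms, say $(y_n)$ and $(y_n^*)$. Each also contains the trivially valued polar field $\Q^{\mathrm a}$ of algebraic numbers, whose real subfield is the real closure of $\Q$.

We have $y_n^\dagger=(y_0\cdots y_n)^{-1}$. So for $k\neq0$, the element $(y^k)^\dagger$ is $\sim k_ny_n^\dagger$, where $n$ is least with $k_n\neq0$. It is active, with $\sigma$-value $\sgn k_n$. The same holds in $M$, so Lemma~\ref{adjoin} embeds $\Q^{\mathrm a}(y_0,y_1,\dots)$ into $M$. This field is $\omega$-free by Fact~\ref{facts}(1). Hence $L\equiv M$ by Corollary~\ref{elementary}. The axioms are recursive, so the complete theory $T_{\C}$ is decidable.
\end{proof}

\section{Definable Sets}\label{definable}

\noindent
We now prove the remaining parts of Theorem~\ref{mainA}, and then Theorem~\ref{mainB}.

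\begin{prop}\label{stable}
Let $K$ be a closed polar field. A subset of $C^n=R^{2n}$ is definable in $K$ iff it is semialgebraic over $R$.
\end{prop}
\begin{proof}
The field $R$ is definable, which gives one direction. For the other, let $M\succcurlyeq K$, and let $c,c^*\in R_M^{2n}$ have the same type over $R$ in the real closed field $R_M$. Let $D$ be the algebraic closure of $C(c)$ in $C_M$. There is an embedding $j:D\to C_M$ as in Lemma~\ref{constants} with $j(c)=c^*$. It extends to $K(D)$, which is $\omega$-free by Fact~\ref{facts}(2). By Corollary~\ref{elementary}, $c$ and $c^*$ have the same type over $K$. The claim follows by compactness.
\end{proof}

\begin{thm}\label{nip}
The theory $T_{\C}$ is NIP.
\end{thm}
\begin{proof}
For an infinite cardinal $\kappa$, let $\ded\kappa$ be the supremum of the numbers of cuts in linear orders of size $\kappa$. A countable NIP theory has at most $(\ded\kappa)^{\aleph_0}$ types in countably many variables over a set of size $\kappa$. A countable theory with the independence property has $2^\kappa$ $1$-types over some model of size $\kappa$ \cite[Chapter 2]{Simon}. We prove in ZFC that $T_{\C}$ has at most $(\ded\kappa)^{\aleph_0}$ $1$-types over any model $K$ of size $\kappa$. This suffices, as in \cite{GehretNIP}: NIP for $T_{\C}$ is an arithmetical statement, and $(\ded\kappa)^{\aleph_0}<2^\kappa$ holds for some $\kappa$ in Mitchell's forcing extension of the constructible universe \cite{Mitchell}.

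The series in $\TC$ with real coefficients form a real closed subfield $F_0$ with $\TC=F_0[i]$. It is not closed under the derivation. Take a $\kappa^+$-saturated model $(M,F_M)$ of the theory of $(\TC,F_0)$ with $K\preccurlyeq M$. Let $M^-$ be its reduct obtained by forgetting the derivation. We have $f\in\Pi$ iff $f\sim r$ for some $r\in F_M^>$. So $M^-$ is interpretable in $F_M$ with its convex valuation, and is therefore NIP by the quantifier elimination of \cite{CD}.

Let $y\in M$. We claim that $K\langle y\rangle$ lies in an $\omega$-free polar subfield $E$ of $M$ of countable transcendence degree over $K$. Take $L\preccurlyeq M$ of size $\kappa$ containing $K$ and $y$. By Lemma~\ref{topexists}, $M$ contains a logarithmic sequence $(y_n)$ over $L$ with all signs equal to $1$. By Lemma~\ref{topunique}, $F:=L\langle y_0,y_1,\dots\rangle$ is an $\omega$-free polar subfield. Put $E_0:=K\langle y,y_0,y_1,\dots\rangle$.

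Suppose $E_n\subseteq F$ has countable transcendence degree over $K$. Then its residue field has countable transcendence degree over $C$, and $\Gamma_{E_n}/\Gamma$ has countable rational rank. So there is an algebraically closed field $D_n\subseteq C_F$, closed under conjugation and of countable transcendence degree over $C$, which contains representatives of all residues of $E_n$ and the signs of countably many elements whose values span $\Q\Gamma_{E_n}$ over $\Gamma$. Then $D_n$ contains all signs of elements of $E_n^\times$. Put $E_{n+1}:=E_n(D_n)$, choosing the $D_n$ increasing, and let $E:=\bigcup_nE_n$. By Lemma~\ref{subfield}, $E$ is polar. Since $\Psi_E$ is cofinal in $\Psi_F$, it is $\omega$-free. This proves the claim.

Choose $z_0=y,z_1,z_2,\ldots\in E$ such that $E$ is algebraic over $K(z)$, where $z:=(z_m^{(n)})_{m,n}$. Let $z^*$ arise in the same way from $y^*\in M$, and suppose that $z$ and $z^*$ have the same type over $K$ in $M^-$. Then $z\mapsto z^*$ extends to an $M^-$-elementary map $j:E\to M$ over $K$. This map commutes with the derivation on $K(z)$, and hence on the algebraic extension $E$. So $j$ is an $\mathcal L$-embedding, and $y$ and $y^*$ have the same $\mathcal L$-type over $K$ by Corollary~\ref{elementary}. There are at most $(\ded\kappa)^{\aleph_0}$ possibilities for the $M^-$-type of $z$ over $K$, so we are done.
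\end{proof}

\noindent
\emph{For the rest of this section $K$ is a field of complex transseries with arbitrary sectors.} The next lemma should be compared with \cite[\S10.7]{ADH}.

\begin{lemma}\label{valdef}
The valuation ring of $K$ is definable without parameters in the differential field $K$.
\end{lemma}
\begin{proof}
We claim that $\I(K)=\{y'/z:z^2=y^3-y\neq0\}$. Let $z^2=y^3-y\neq0$. If $y\succ1$, then $y'/z\asymp(y^{-1/2})'$. Otherwise $y=c+\varepsilon$ with $c\in\C$ and $\varepsilon\prec1$; then $y'/z\asymp\varepsilon'$ if $c^3\neq c$, and $y'/z\asymp(\varepsilon^{1/2})'$ if $c^3=c$. In all cases $y'/z\in\I(K)$. Conversely, each element of $\I(K)$ is $\varepsilon'$ for some $\varepsilon\prec1$. Take a formal power series $G\in\C[[X]]$ with $G(0)=2$ and $(dG/dX)^2=G^3-G$. Then $y:=G(\varepsilon)$ and $z:=(dG/dX)(\varepsilon)$ satisfy $y'/z=\varepsilon'$.

Finally, $\cO=\{f:f\I(K)\subseteq\I(K)\}$. Indeed, if $f\succ1$, then $(f^{-1/2})'\in\I(K)$, whereas $f\cdot(f^{-1/2})'=-(f^{1/2})'$ is active.
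\end{proof}

\noindent
For $a\succ1$ consider the set
\[
\Sigma(a):=\{c\in\C:f^\dagger=ca'\text{ for some }f\succ1\}.
\]
By Lemma~\ref{valdef} it is uniformly definable in the differential field $K$. The ordering of the monomials gives $\Sigma(a)=c_a^{-1}P_{\fd_a}$. In particular, $P=\Sigma(y)$ for every $y$ with $y'=1$. So $P$ is definable without parameters. So are $\R^>=\{u\in\C:uP=P\}$ and $i$, the square root of $-1$ in $P$.

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Corollary~\ref{complete}, Proposition~\ref{stable}, Theorem~\ref{nip} and the remarks above, it only remains to define $\Pi$ in the differential field $\TC$. An element $a\succ1$ lies in $\Pi$ iff $\Sigma(a)=P$, and $\Pi$ is the set of quotients of such elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Choose $P_{x^r}:=\overline P$ for $r\in A$, and $P_{\fm}:=P$ for all other monomials $\fm\succ1$. The set $\overline P$ is not of the form $uP$, since $P$ and $\overline P$ contain their boundary rays at opposite ends. Let $r\in\R^{>1}$ and $y'=1$. Any $a\neq0$ with $ya'=ra$ has $\fd_a=x^r$, and such $a$ exist. Hence $r\in A$ iff for these $a$ the set $\Sigma(a)$ is not of the form $uP$ with $u\in\C^\times$. This defines $A$ by a formula without parameters that does not depend on $A$. For $A=\{2,3,\dots\}$ we obtain second-order arithmetic, and distinct subsets $A$ of $\{2,3,\dots\}$ give distinct theories.
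\end{proof}

\section{Final Remarks}

\noindent
All fields of complex transseries are algebraically closed, $\omega$-free and newtonian, with surjective logarithmic derivative. By Theorem~\ref{mainB}, these properties alone give no control over the first-order theory. What distinguishes $\TC$ is that its sectors are governed by a single homomorphism $\sgn$, as expressed in (P3).

\medskip\noindent
We leave the following questions open:
\begin{enumerate}[(1)]
\item In which natural expansion of $\mathcal L$ does $T_{\C}$ eliminate quantifiers? By Corollary~\ref{elementary}, the obstructions come from substructures that are not $\omega$-free polar fields.
\item Does $T_{\C}$ remain model complete when $\Pi$ is removed from the language?
\item Is $T_{\C}$ distal?
\item Which choices of sectors give an NIP field?
\end{enumerate}

\end{document}
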